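\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\A{\mathcal{A}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\def\LL{\mathcal{L}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\OO{\mathcal{O}}
\def\PP{\mathcal{P}}
\def\R{\mathcal{R}}
\def\DD{\mathbb{D}}
\def\RR{\mathbf{R}}
\def\D{{\sf D}}
\def\Gr{{\sf Gr}\,}
\def\Proj{{\sf Proj}\,}
\def\Mod{{\sf Mod}\,}
\def\sHom{\mathcal{H}\mathit{om}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Kos}{Kos}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Duality for non-commutative $\mathbb{P}^{1}$-bundles]{Grothendieck--Serre Duality For Non-commutative $\mathbb{P}^{1}$-bundles of Arbitrary Rank over Singular Schemes}
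\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $Y$ be proper schemes over a field, and let $\A$ be the non-commutative symmetric algebra of an $\OO_X$-$\OO_Y$-bimodule of rank $(m,n)$. We prove Serre duality for $\Proj\A$, with an explicit dualizing complex, in the whole range $mn\geq 4$ in which $\Proj\A$ is nonzero. The duality takes its classical form if and only if $X$ is Cohen--Macaulay and equidimensional, and the compact objects have a Serre functor if and only if $X$ and $Y$ are Gorenstein. We also lift it to a duality between coherent complexes on $\Proj\A$ and $\Proj\A^{op}$, and we prove that this duality satisfies the Auslander condition if and only if $mn=4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Van den Bergh's non-commutative $\mathbb{P}^1$-bundles \cite{vdb} are a basic source of examples in non-commutative algebraic geometry. They include the deformations of Hirzebruch surfaces, and much of what is known about their geometry \cite{mori}, \cite{cn} depends on Serre duality.

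Our aim is to prove Serre duality with no restriction on the singularities of the base or the rank of the bimodule, and to determine exactly when each of its stronger forms holds. We begin with the objects involved. Let $X$ and $Y$ be nonempty separated schemes of finite type over a field $K$, and put $X_i=X$ for $i$ even and $X_i=Y$ for $i$ odd.

\begin{definition}
Let $\E$ be an $\OO_X$-$\OO_Y$-bimodule which is locally free of rank $m\geq1$ over $X$ and of rank $n\geq1$ over $Y$. We call $\E$ {\bf admissible} if its iterated left and right duals are locally free on both sides. In this case let $\A$ be the non-commutative symmetric algebra of $\E$ (Section \ref{sec.alg}). The associated {\bf non-commutative $\mathbb{P}^1$-bundle}, $\Proj\A$, is the category of graded right $\A$-modules modulo direct limits of right bounded ones.
\end{definition}

The iterated duals are the generators of $\A$, and admissibility is the condition under which the construction makes sense. It is automatic when $X$ and $Y$ are Gorenstein (Lemma \ref{lem.adm}). If $mn\leq 3$ then $\Proj\A=0$ (Proposition \ref{prop.exact}), so we suppose $mn\geq4$.

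Let $\pi$ be the quotient functor. The functor $f_i^*=\pi(-\otimes e_i\A)$ from quasi-coherent sheaves on $X_i$ to $\Proj\A$ has a right adjoint $f_{i*}$. Put $\OO_\A=f_0^*\OO_X$ and $H^i(\M)=\Ext^i(\OO_\A,\M)$. When $X=Y$ is a smooth projective variety of dimension $d$ and $m=n=2$, Nyman \cite{nyman} proved that there are an object $\omega_\A$ of $\Proj\A$ and isomorphisms
\begin{equation}\label{eqn.classical}
H^i(\M)'\cong\Ext^{d+1-i}(\M,\omega_\A),\qquad 0\leq i\leq d+1,
\end{equation}
natural in $\M\in\Proj\A$, where $(-)'$ is the $K$-dual.

This theorem has been extended in several directions. Under the same hypotheses, Chan and Nyman computed the Serre functor \cite[Theorem 15.4]{cn}, Mori computed $\RR f_{j*}f_i^*$ \cite{mori}, and Mori, Okawa and Ueda gave a semiorthogonal decomposition of the derived category \cite{mou}. Rank $(4,1)$ over smooth bases was studied by de Thanhoffer de V\"olcsey and Presotto \cite{dtp}. Over division rings, Serre duality is known in higher rank \cite{abstract}, \cite{cn2}, \cite{ryder}. For surfaces, that is, in rank two over smooth projective curves, there is a dimension theory \cite{cn}, \cite[Section 7]{rains}, and Rains constructed an analogue of Cohen--Macaulay duality \cite[Section 5]{rains}. He also observed that, in his rank two setting, the semiorthogonal decomposition persists for compact objects over singular bases \cite[Section 4]{rains}.

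Our first result is the following (Theorems \ref{thm.serre}, \ref{thm.cm} and \ref{thm.functor}).

\begin{theorem}\label{thm.intro1}
Suppose $X$ is proper of dimension $d$, with dualizing complex $\omega_X^\bullet$, and put $\omega_\A^\bullet=\pi(\omega_X^\bullet\otimes e_2\A)[1]$.
\begin{enumerate}
\item For all $i\in\mathbb{Z}$ there are isomorphisms
$$H^i(\M)'\cong\Ext^{-i}(\M,\omega_\A^\bullet),$$
natural in the object $\M$ of the unbounded derived category $\D(\Proj\A)$.
\item An object $\omega_\A$ satisfying \eqref{eqn.classical} exists if and only if $X$ is Cohen--Macaulay and equidimensional. In that case $\omega_\A\cong\pi(\omega_X\otimes e_2\A)$.
\item The category of compact objects of $\D(\Proj\A)$ has a Serre functor if and only if $X$ and $Y$ are Gorenstein.
\end{enumerate}
\end{theorem}

We deduce this from a relative statement, which does not need properness: the right adjoint of $\RR f_{i*}$ is $f_{i+2}^*[1]$ (Theorem \ref{thm.relative}).

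On a scheme, Serre duality comes from the local duality $\RR\sHom(-,\omega^\bullet)$, which also detects the dimension of a coherent sheaf. Our second result says how much of this survives (Theorems \ref{thm.bidual}, \ref{thm.tame} and \ref{thm.wild}). Let $\D^b_c(\Proj\A)$ consist of the complexes $\M$ such that every $\RR f_{i*}\M$ has bounded coherent cohomology. We call an object of $\Proj\A$ coherent if it lies in $\D^b_c(\Proj\A)$. In the setting of \cite{nyman}, coherent means noetherian (Remark \ref{rem.noeth}).

\begin{theorem}\label{thm.intro2}
There is a duality $\DD$ between $\D^b_c(\Proj\A)$ and $\D^b_c(\Proj\A^{op})$ such that $H^i(\DD\M)\cong\Ext^i(\M,\omega_\A^\bullet)$. It satisfies the Auslander condition if and only if $mn=4$. In that case there is an exact dimension function on coherent objects, defined by the growth of $f_{k*}\M$, and the cohomology objects of $\DD\M$ satisfy
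$$\dim h^{-q}\DD\M\leq q,\qquad \dim\M=\max\{q: h^{-q}\DD\M\neq0\}$$
for every coherent $\M\neq0$.
\end{theorem}

As consequences, when $mn=4$ we obtain Grothendieck's vanishing theorem (Corollary \ref{cor.vanish}), and we verify in all dimensions two of the Chan--Nyman axioms for a non-commutative smooth proper variety (Corollary \ref{cor.cn}).

We now indicate the method. The proof in \cite{nyman} uses the fact that $\A$ is noetherian, which fails in higher rank. We make no noetherian assumption on $\A$. Instead we attach to a graded module $M$ the complexes
$$0\to M_k\to M_{k+1}\otimes\A_{k+1,k+2}\to M_{k+2}\to0,$$
and we show that they are exact for modules coming from injective objects of $\Proj\A$. This gives a functorial resolution of Beilinson type, whose connecting map is the unit of the relative duality. The argument is modeled on Quillen's use of regular sheaves \cite[Section 8]{quillen}, and the resulting triangle extends the decompositions of \cite{mou} and \cite{rains}. The same complexes give a linear recurrence for the multiplicities of $\RR f_{k*}\M$. Its solutions are linear in $k$ if $mn=4$ and exponential if $mn>4$, as for tame and wild species \cite{dr}, and this accounts for the dichotomy in Theorem \ref{thm.intro2}.

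\subsection{Notation}
We write $\Mod X$ for the category of quasi-coherent sheaves, $\D(X)$ for its derived category, and $\D^b_c(X)$ for the subcategory of complexes with bounded coherent cohomology. Cohomology objects of complexes are denoted $h^q$. The residue field at $x$ is $\kappa(x)$. The dimension of a point is that of its closure, and the dimension of a coherent sheaf is that of its support. Zero objects have dimension $-\infty$.

If $p:X\to\operatorname{Spec}K$ is the structure map, then $\omega_X^\bullet=p^!K$. Its cohomology lies in degrees $[-\dim X,0]$, and we put $\omega_X=h^{-\dim X}\omega_X^\bullet$. The functor $(-)^\vee=\RR\sHom(-,\omega_X^\bullet)$ is a duality of $\D^b_c(X)$, and $\kappa(x)^\vee\cong\kappa(x)$ for closed points $x$ \cite[Chapter V]{rd}.

\section{Non-commutative Symmetric Algebras}

\subsection{Preliminaries}
We follow \cite[Section 3.1]{vdb}. A {\bf bimodule} $\F$ is a coherent sheaf on $X\times Y$ whose scheme-theoretic support $W$ has finite projections $u:W\to X$ and $v:W\to Y$. For $\N\in\Mod X$ and $\LL\in\Mod Y$ one puts
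$$\N\otimes\F=v_*(u^*\N\otimes_{\OO_W}\F),\qquad \F\otimes\LL=u_*(\F\otimes_{\OO_W} v^*\LL).$$
Bimodules are multiplied by convolution. We say $\F$ is locally free on the left (right) if $u_*\F$ (respectively $v_*\F$) is locally free, and {\bf locally free} if both hold. The functors $u_*$ and $v_*$ are exact and faithful, and $u_*(u^*\N\otimes_{\OO_W}\F)=\N\otimes_{\OO_X}u_*\F$. Hence $-\otimes\F$ is exact if and only if $\F$ is locally free on the left. If in addition the left rank is positive, this functor is faithful.

Suppose $\F$ is locally free on the right. Its {\bf right dual} $\F^*$ is the $\OO_W$-module with $v_*\F^*=\sHom(v_*\F,\OO_Y)$, regarded as an $\OO_Y$-$\OO_X$-bimodule. Since $\sHom(v_*\F,\LL)=v_*(v^*\LL\otimes_{\OO_W}\F^*)$, the functor $-\otimes\F^*$ is right adjoint to $-\otimes\F$. Natural transformations between tensor functors come from unique bimodule maps \cite[Lemma 3.1.1]{vdb}. We therefore have maps
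$$\eta:\OO_X\to\F\otimes\F^*,\qquad\epsilon:\F^*\otimes\F\to\OO_Y$$
satisfying the triangle identities, and these data characterize $\F^*$. They also make $\F^*\otimes-$ left adjoint to $\F\otimes-$. The {\bf left dual} ${}^*\F$ is defined symmetrically, and the two operations are mutually inverse.

For admissible $\E$ we thus obtain locally free $\OO_{X_i}$-$\OO_{X_{i+1}}$-bimodules $\E_i$, $i\in\mathbb{Z}$, with $\E_0=\E$ and $\E_{i+1}=\E_i^*$. They all have the same support, which we denote by $W$ from now on.

\begin{lemma}\label{lem.adm}
Let $\E$ be locally free of rank $(m,n)$.
\begin{enumerate}
\item If $\E$ is admissible, $\E_i$ has rank $(m,n)$ for $i$ even and $(n,m)$ for $i$ odd.
\item If $X$ and $Y$ are Gorenstein, $\E$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By symmetry and induction it suffices to treat $\E^*$, whose rank over $Y$ is clearly $n$. Since $u$ and $v$ are finite and $\E$ is flat over $X$ and $Y$, a point $z\in W$ is generic if and only if $u(z)$ is, and if and only if $v(z)$ is. For such $z$, the stalk $\E_z$ is a summand of the free module $(v_*\E)_{v(z)}$ over the artinian ring $\OO_{v(z)}$. So $(\E^*)_z=\Hom(\E_z,\OO_{v(z)})$ has the same length as $\E_z$. Hence $u_*\E^*$ and $u_*\E$ have the same length at each generic point of $X$.

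(2) The complexes $\omega_X^\bullet$ and $\omega_Y^\bullet$ are locally shifts of line bundles. By duality for $u$ and $v$, both ${}^*\E$ and $\E^*$ are locally isomorphic on $W$ to shifts of $\RR\sHom_W(\E,\omega_W^\bullet)$, and hence to each other. The first is flat over $X$ and the second is flat over $Y$, so both are locally free. Now iterate.
\end{proof}

There are many admissible bimodules over arbitrary bases. Examples are direct sums of vector bundles twisted by automorphisms, and line bundles on $W$ when $u$ and $v$ are flat with Gorenstein fibers, for instance flat double covers. On the other hand, let $X=\operatorname{Spec}R$ with $R$ artinian and not Gorenstein, $Y=\operatorname{Spec}K$ and $\E=R$. Then $\E^*=R'$ is not projective over $R$, and the construction below breaks down. For the rest of the paper $\E$ is admissible of rank $(m,n)$, and $t=\sqrt{mn}$.

\subsection{The algebra $\A$}\label{sec.alg}
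The {\bf non-commutative symmetric algebra} of $\E$ \cite{vdb} is the sheaf $\mathbb{Z}$-algebra with $\A_{ij}=0$ for $j<i$, with $\A_{ii}=\OO_{X_i}$, and with $\A_{ij}$, for $j>i$, the quotient of $\E_i\otimes\cdots\otimes\E_{j-1}$ by the relations generated by the images of the units $\eta:\OO_{X_k}\to\E_k\otimes\E_{k+1}$.

Thus an object $M$ of the category $\Gr\A$ of graded right modules consists of sheaves $M_k\in\Mod X_k$ and maps $\mu_k:M_k\otimes\E_k\to M_{k+1}$ such that, if $\nu_k$ denotes the adjoint of $\mu_k$, then
$$\Kos_k(M):\qquad 0\to M_k\xrightarrow{\ \nu_k\ }M_{k+1}\otimes\E_{k+1}\xrightarrow{\mu_{k+1}}M_{k+2}\to0$$
is a complex for every $k$. Morphisms are families of maps commuting with the $\mu_k$, or equivalently with the $\nu_k$. For $\N\in\Mod X_i$, the module $\N\otimes e_i\A$ has components $\N\otimes\A_{ik}$, and
\begin{equation}\label{eqn.free}
\Hom(\N\otimes e_i\A,M)=\Hom(\N,M_i).
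\end{equation}

After indices are negated, left $\A$-modules are right modules over the symmetric algebra $\A^{op}$ of another admissible bimodule, of rank $(m,n)$ or $(n,m)$. So every statement below has a left-handed version.

\begin{definition}
A complex $C$ of graded modules is {\bf $i$-regular} if the total complex of $\Kos_k(C)$ is acyclic for all $k\geq i$. It is {\bf regular} if this holds for all $k$.
\end{definition}

In particular, a module $M$ is $i$-regular when $\Kos_k(M)$ is exact for $k\geq i$. A complex of $i$-regular modules is $i$-regular, and $i$-regularity is preserved by quasi-isomorphisms, cones and direct sums.

The next result is due to Van den Bergh in rank two over a smooth base \cite{vdb}; see also \cite{dtp} and \cite{abstract}. We give a direct proof which covers all cases.

\begin{proposition}\label{prop.exact}
If $mn\leq3$, then $\A_{ij}=0$ for $j-i\geq5$. If $mn\geq4$, the following hold for all $i$, $j$ and all $\N\in\Mod X_i$.
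\begin{enumerate}
\item $\A_{ij}$ is locally free.
\item $\N\otimes e_i\A$ is $(i-1)$-regular.
\item With the last term placed in degree $i$, the following sequence is exact:
$$0\to\N\otimes e_{i+2}\A\to\N\otimes\E_i\otimes e_{i+1}\A\to\N\otimes e_i\A\to\N\to0.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Define $c_{-1}=0$, $c_0=1$ and $c_r=tc_{r-1}-c_{r-2}$. For $r\geq1$, let $(\ast_r)$ be the following assertion, made for both $\A$ and $\A^{op}$: whenever $1\leq j-i\leq r$, the bimodule $\A_{ij}$ is locally free and $\Kos_{j-2}(\N\otimes e_i\A)$ is exact for all $\N$. Clearly $(\ast_1)$ holds. Taking $\N=\OO_{X_i}$ and counting ranks, we see that under $(\ast_r)$ the right rank of $\A_{i,i+r}$ is $c_r$ for $r$ even and $c_r\rho_i/t$ for $r$ odd, where $\rho_i$ is the right rank of $\E_i$.

\medskip
\noindent{\it Step 1: We show that if $r\geq 2$, $(\ast_{r-1})$ holds and $c_{r-1}>0$, then $(\ast_r)$ holds.} Let $j=i+r$ and $P=\N\otimes e_i\A$. By the definition of $\A$, the complex $\Kos_{j-2}(P)$ is exact except possibly on the left. Suppose $\mathcal{S}=\ker\nu_{j-2}\subset P_{j-2}$ is nonzero. The bimodule $\A_{i-1,j-2}$ is locally free of positive right rank, so $\mathcal{V}=\mathcal{S}\otimes\A_{i-1,j-2}^*$ is nonzero. Put $U=\mathcal{V}\otimes e_{i-1}\A$. The counit
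$$\phi_{j-2}:U_{j-2}=\mathcal{V}\otimes\A_{i-1,j-2}\to\mathcal{S}\subset P_{j-2}$$
is nonzero, because it is adjoint to the identity of $\mathcal{V}$.

We extend it to a morphism $\phi:U\to P$. Put $\phi_k=0$ for $k>j-2$; this is compatible with $\nu_{j-2}$ by the choice of $\mathcal{S}$. Let $i-1\leq k\leq j-3$, and suppose $\phi$ has been defined in degrees greater than $k$. The map $(\phi_{k+1}\otimes1)\nu_k:U_k\to P_{k+1}\otimes\E_{k+1}$ satisfies
$$\mu_{k+1}(\phi_{k+1}\otimes1)\nu_k=\phi_{k+2}\mu_{k+1}\nu_k=0.$$
Since $\Kos_k(P)$ is exact by $(\ast_{r-1})$, this map equals $\nu_k\phi_k$ for a unique $\phi_k:U_k\to P_k$. As $U_k=0$ for $k<i-1$, we obtain a nonzero morphism $U\to P$. This contradicts \eqref{eqn.free}, since $P_{i-1}=0$.

So $\Kos_{j-2}(\N\otimes e_i\A)$ is exact for all $\N$. Therefore $-\otimes\A_{ij}$ is the cokernel of a monomorphism of exact functors. It is then exact, and $\A_{ij}$ is locally free on the left. The same argument for $\A^{op}$ gives the rest of $(\ast_r)$.

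\medskip
\noindent{\it Step 2: We complete the proof.} If $mn=1,2,3$, then $c_r$ is positive until it vanishes at $r=2,3,5$ respectively. So $\A_{i,i+r}=0$ for this $r$, and hence for all larger $r$. If $mn\geq4$, then $t\geq 2$ and $c_r$ is increasing, which proves (1) and (2). The left-handed version of (2) gives exact sequences of locally free bimodules
$$0\to\A_{i+2,j}\to\E_i\otimes\A_{i+1,j}\to\A_{ij}\to0\qquad(j>i).$$
They split locally over $X_i$, so they remain exact under $\N\otimes-$. This proves (3).
\end{proof}

From now on we assume $mn\geq4$.

\subsection{Torsion}
A module is {\bf torsion} if it is a direct limit of right bounded modules. The kernel of $\nu_k$ is a submodule concentrated in degree $k$, and it contains the top component of any right bounded submodule ending in degree $k$. Hence $M$ is torsion-free if and only if every $\nu_k$ is injective.

\begin{lemma}
The torsion modules form a localizing subcategory of $\Gr\A$.
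\end{lemma}

\begin{proof}
Put $T_k(M)=\varinjlim_j M_j\otimes\E_j\otimes\E_{j-1}\otimes\cdots\otimes\E_{k+1}$, with transition maps induced by the $\nu_j$. The functors $T_k$ are exact and preserve direct limits, so it suffices to show that their common kernel consists of the torsion modules. They clearly kill torsion modules. Conversely, if $T_k(M)=0$, then $M_k$ is the union of the kernels of the maps $M_k\to M_j\otimes\E_j\otimes\cdots\otimes\E_{k+1}$. By adjunction, the $j$th kernel generates a submodule which vanishes in degrees $\geq j$. If this holds for all $k$, then $M$ is a sum of right bounded submodules.
\end{proof}

Thus $\Proj\A$ is a Grothendieck category. The exact functor $\pi$ has a right adjoint $\Gamma_*$, whose values are torsion-free, and $\pi\Gamma_*\cong\operatorname{id}$. By \eqref{eqn.free} we have $f_{i*}=\Gamma_*(-)_i$. By Proposition \ref{prop.exact}(1), $f_i^*$ is exact, so on derived categories it is left adjoint to $\RR f_{i*}$. We compute derived functors using K-injective resolutions with injective terms, which exist in every Grothendieck category \cite[Tag 079P]{stacks}.

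\section{Cohomology}

\subsection{Regular complexes}

\begin{lemma}\label{lem.inj}
If $\J$ is injective in $\Proj\A$, then $\Gamma_*\J$ is regular.
\end{lemma}

\begin{proof}
The functor $\Hom(-,\Gamma_*\J)=\Hom(\pi(-),\J)$ is exact and kills torsion modules. Applying it to Proposition \ref{prop.exact}(3) and using \eqref{eqn.free}, we find that $\Hom(\N,\Kos_i(\Gamma_*\J))$ is exact for every $\N$. Hence $\Kos_i(\Gamma_*\J)$ is split exact.
\end{proof}

Consequently $\RR\Gamma_*\M$ is regular for every $\M\in\D(\Proj\A)$, and there are distinguished triangles
\begin{equation}\label{eqn.euler}
\RR f_{k*}\M\to\RR f_{k+1*}\M\otimes\E_{k+1}\to\RR f_{k+2*}\M\to\RR f_{k*}\M[1].
\end{equation}

\begin{lemma}\label{lem.acyclic}
If $C$ is a bounded below $i$-regular complex, the natural map $C_k\to\RR f_{k*}\pi C$ is an isomorphism for all $k\geq i$.
\end{lemma}

\begin{proof}
Let $\pi C\to\J$ be a bounded below injective resolution, and let $T^q$ be the cohomology modules of the cone of $C\to\Gamma_*\J$. They are torsion, and they vanish for $q\ll0$. The cone is $i$-regular, so for $k\geq i$ there are exact sequences
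$$T^{q-1}_{k+2}\to T^q_k\xrightarrow{\ \nu_k\ }T^q_{k+1}\otimes\E_{k+1}.$$
If $T^{q-1}_{\geq i}=0$, then $T^q_{\geq i}$ is both torsion-free and torsion, hence zero. The lemma follows by induction on $q$.
\end{proof}

\begin{lemma}\label{lem.resolution}
For an $i$-regular module $M$ there is a natural exact sequence
$$0\to M_i\otimes e_{i+2}\A\to M_{i+1}\otimes e_{i+1}\A\to M_{\geq i+1}\to0.$$
\end{lemma}

\begin{proof}
The maps correspond under \eqref{eqn.free} to $\nu_i$ and to the identity of $M_{i+1}$. They form a complex $C$, since $\mu_{i+1}\nu_i=0$. We have $C_k=0$ for $k\leq i$, the complex $C_{i+1}$ is clearly exact, and $C_{i+2}=\Kos_i(M)$ is exact. The three terms of $C$ are $(i+1)$-regular, so for $k\geq i+1$ we have exact sequences of complexes
$$0\to C_k\to C_{k+1}\otimes\E_{k+1}\to C_{k+2}\to0.$$
By induction every $C_k$ is exact.
\end{proof}

\subsection{Relative duality}

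\begin{proposition}\label{prop.cohom}
Let $i\in\mathbb{Z}$.
\begin{enumerate}
\item There is a distinguished triangle, functorial in $\M\in\D(\Proj\A)$,
\begin{equation}\label{eqn.beilinson}
f_{i+2}^*\RR f_{i*}\M\to f_{i+1}^*\RR f_{i+1*}\M\to\M\to f_{i+2}^*\RR f_{i*}\M[1].
\end{equation}
\item $R^qf_{i*}=0$ on $\Proj\A$ for $q\geq2$.
\item For $\N\in\D(X_i)$ and $k\geq i-1$, the natural map $\N\otimes\A_{ik}\to\RR f_{k*}f_i^*\N$ is an isomorphism. In particular, $f_i^*$ is fully faithful on $\D(X_i)$ and $\RR f_{i-1*}f_i^*=0$. Moreover $\RR f_{i-2*}f_i^*\N\cong\N[-1]$.
\item $\RR f_{i*}$ preserves direct sums.
\end{enumerate}
\end{proposition}

\begin{proof}
Represent $\M$ by a K-injective complex $\J$ of injectives. Lemmas \ref{lem.inj} and \ref{lem.resolution} give an exact sequence of complexes
$$0\to f_{i+2}^*f_{i*}\J\to f_{i+1}^*f_{i+1*}\J\to\J\to0,$$
natural in $\J$. Morphisms in the derived category between K-injective complexes are homotopy classes of chain maps, so (1) follows.

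When $\N$ is a sheaf, the first assertion of (3) follows from Proposition \ref{prop.exact}(2) and Lemma \ref{lem.acyclic}. For $\M\in\Proj\A$ and $q\geq2$, the cohomology sequence of \eqref{eqn.beilinson} gives $f_{i+2}^*R^qf_{i*}\M\cong f_{i+1}^*R^qf_{i+1*}\M$. Applying $f_{i+1*}$, we get $0\cong R^qf_{i+1*}\M$. This proves (2).

A left exact functor of finite cohomological dimension can be derived using arbitrary complexes of acyclic objects \cite[Tag 07K7]{stacks}. By Lemma \ref{lem.acyclic}, applied to each term, it follows that $C_k\cong\RR f_{k*}\pi C$ for every complex $C$ of $k$-regular modules, bounded or not. Taking $C=\N\otimes e_i\A$ gives the first assertion of (3), and the last one then follows from \eqref{eqn.euler}. Taking $C=\bigoplus_a\Gamma_*\J_a$, with each $\J_a$ as above, gives (4).
\end{proof}

\begin{theorem}\label{thm.relative}
There are $K$-linear isomorphisms
$$\Hom(\RR f_{i*}\M,\N)\cong\Hom(\M,f_{i+2}^*\N[1]),$$
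natural in $\M\in\D(\Proj\A)$ and $\N\in\D(X_i)$.
\end{theorem}

\begin{proof}
Since $\RR f_{i+1*}f_{i+2}^*=0$, the second term of \eqref{eqn.beilinson} has no nonzero map to any shift of $f_{i+2}^*\N$. So the last arrow of \eqref{eqn.beilinson} induces an isomorphism
$$\Hom(f_{i+2}^*\RR f_{i*}\M[1],f_{i+2}^*\N[1])\to\Hom(\M,f_{i+2}^*\N[1]).$$
Now use that $f_{i+2}^*$ is fully faithful.
\end{proof}

\subsection{Coherent objects}
Recall that $\M\in\D^b_c(\Proj\A)$ means that $\RR f_{k*}\M\in\D^b_c(X_k)$ for all $k$. By \eqref{eqn.euler} it suffices to check this for two consecutive values of $k$. In particular, $f_i^*$ takes coherent sheaves to coherent objects. By \eqref{eqn.beilinson}, objects of $\D^b_c(\Proj\A)$ have bounded cohomology.

\begin{lemma}\label{lem.coherent}
\begin{enumerate}
\item If $\M\in\D^b_c(\Proj\A)$, each $h^q\M$ is coherent. Coherent objects are closed under kernels, cokernels and extensions.
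\item If $\M\neq0$ is coherent, then $R^1f_{k*}\M=0$ and $f_{k*}\M\neq0$ for $k\gg0$.
\item If $\M\in\D^b_c(\Proj\A)$, then $f_{k*}h^q\M\cong h^q\RR f_{k*}\M$ for $k\gg0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{prop.cohom}(2), the hypercohomology spectral sequence reduces to exact sequences
$$0\to R^1f_{k*}h^{q-1}\M\to h^q\RR f_{k*}\M\to f_{k*}h^q\M\to0.$$
These prove the first assertion of (1), and the second follows by taking cones. They also show that (2) implies (3).

For (2), the module $T=R^1\Gamma_*\M$ is torsion, because $\pi\RR\Gamma_*\M\cong\M$. By \eqref{eqn.euler} and Proposition \ref{prop.cohom}(2), all its maps $\mu_k$ are surjective. So $T_{\geq0}$ is generated by the coherent sheaf $T_0$. This sheaf lies in a right bounded submodule, whence $T_k=0$ for $k\gg0$. Finally, $\Gamma_*\M$ is nonzero and its maps $\nu_k$ are injective, so $f_{k*}\M\neq0$ for $k\gg0$.
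\end{proof}

\begin{remark}\label{rem.noeth}
Suppose $\Gr\A$ is locally noetherian, as it is in rank two over a smooth base \cite[Theorem 1.2]{vdb}. Then the coherent objects are exactly the noetherian ones. Indeed, a noetherian object is the cokernel of a map between finite sums of objects $f_i^*\N$ with $\N$ coherent. Conversely, if $\M$ is coherent, then \eqref{eqn.beilinson} and Lemma \ref{lem.coherent}(2) show that it is a quotient of the noetherian object $f_k^*f_{k*}\M$ for $k\gg0$.
\end{remark}

\section{Serre duality}

In this section $X$ is proper of dimension $d$. Then $Y$ is proper too, being the image of $W$. We use two facts from \cite{neeman}. First, $\D(X)$ is compactly generated, and its compact objects are the perfect complexes. Second, Grothendieck duality gives natural isomorphisms
\begin{equation}\label{eqn.groth}
\Hom(\F,\N)'\cong\Hom(\N,\F\otimes^{\mathbf{L}}\omega_X^\bullet)
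\end{equation}
for $\F$ perfect and $\N\in\D(X)$.

\subsection{The dualizing complex}

\begin{theorem}\label{thm.serre}
Put $\omega_\A^\bullet=f_2^*\omega_X^\bullet[1]$. For all $i\in\mathbb{Z}$ there are $K$-linear isomorphisms $H^i(\M)'\cong\Ext^{-i}(\M,\omega_\A^\bullet)$, natural in $\M\in\D(\Proj\A)$.
\end{theorem}

\begin{proof}
By adjunction, \eqref{eqn.groth} and Theorem \ref{thm.relative},
\[
H^i(\M)'\cong\Hom(\OO_X,\RR f_{0*}\M[i])'\cong\Hom(\RR f_{0*}\M[i],\omega_X^\bullet)\cong\Hom(\M[i],\omega_\A^\bullet).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm.cm}
An object $\omega_\A\in\Proj\A$ with natural isomorphisms \eqref{eqn.classical} exists if and only if $X$ is Cohen--Macaulay and equidimensional. In that case $\omega_\A\cong f_2^*\omega_X$.
\end{theorem}

\begin{proof}
The condition on $X$ is equivalent to $\omega_X^\bullet\cong\omega_X[d]$. If it holds, then $\omega_\A^\bullet\cong f_2^*\omega_X[d+1]$ and Theorem \ref{thm.serre} gives \eqref{eqn.classical}.

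Conversely, assume \eqref{eqn.classical}. The complex $\omega_\A^\bullet$ has no cohomology in degrees below $-d-1$, and $h^{-d-1}\omega_\A^\bullet=f_2^*\omega_X$. Hence $\omega_\A$ and $f_2^*\omega_X$ both represent $H^{d+1}(-)'$ on $\Proj\A$, so they are isomorphic. Let $x\in X$ be a closed point and take $\M=f_2^*\kappa(x)$. By Proposition \ref{prop.cohom}(3), \eqref{eqn.classical} becomes
$$H^{i-1}(X,\kappa(x))'\cong\Ext_X^{d+1-i}(\kappa(x),\omega_X),\qquad0\leq i\leq d+1.$$
Put $\G=(\omega_X[d])^\vee$. It follows that
$$\Ext^p_X(\G,\kappa(x))\cong\Ext_X^{d+p}(\kappa(x),\omega_X)$$
is nonzero for $p=0$ and zero for $p=\pm1$. The minimal free resolution of the stalk $\G_x$ therefore has a nonzero term in degree $0$ and zero terms in degrees $\pm1$. So $\OO_{X,x}$ is a direct summand of $\G_x$. Dualizing, we find that $\omega^\bullet_{X,x}$ is a direct summand of $\omega_{X,x}[d]$. As $x$ was arbitrary, $\omega_X^\bullet$ is concentrated in degree $-d$.
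\end{proof}

\subsection{The Serre functor}
Call $\PP\in\D(\Proj\A)$ {\bf perfect} if every $\RR f_{k*}\PP$ is a perfect complex. The functors $-\otimes\E_k$ preserve coherence and finite Tor dimension, so they preserve perfect complexes. By \eqref{eqn.euler}, it again suffices to test two consecutive values of $k$.

\begin{lemma}\label{lem.compact}
$\D(\Proj\A)$ is compactly generated, and its compact objects are the perfect ones. If $\PP$ and $\mathcal{Q}$ are perfect, $\bigoplus_i\Ext^i(\PP,\mathcal{Q})$ is finite-dimensional.
\end{lemma}

\begin{proof}
The objects $f_i^*\F$ with $\F$ perfect are perfect and compact, by Proposition \ref{prop.cohom}(3) and (4). By \eqref{eqn.beilinson} they generate $\D(\Proj\A)$, and every perfect object is the cone of a map between two of them. So the perfect objects form the thick subcategory generated by a set of compact generators, and this is the subcategory of compact objects \cite[Theorem 2.1]{neeman}. The last assertion reduces to the case $\PP=f_i^*\F$, where it follows from adjunction and properness.
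\end{proof}

For projective schemes, the last assertion of the next theorem has a counterpart in \cite{ballard}.

\begin{theorem}\label{thm.functor}
There is a functor $S$ from perfect objects to $\D(\Proj\A)$ with natural isomorphisms $\Hom(\PP,\M)'\cong\Hom(\M,S\PP)$ for all $\M\in\D(\Proj\A)$. It satisfies
\begin{equation}\label{eqn.serrefunctor}
\RR f_{k+2*}S\PP\cong\RR f_{k*}\PP\otimes^{\mathbf{L}}\omega_{X_k}^\bullet[1].
\end{equation}
The category of perfect objects has a Serre functor if and only if $X$ and $Y$ are Gorenstein, and this functor is then $S$.
\end{theorem}

\begin{proof}
The functor $\Hom(\PP,-)'$ is cohomological and takes sums to products. By Brown representability \cite[Theorem 3.1]{neeman} it is represented by an object $S\PP$, which is functorial in $\PP$ by Yoneda's lemma. For $\N\in\D(X_k)$, Theorem \ref{thm.relative} and \eqref{eqn.groth} give
\begin{align*}
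\Hom(\N,\RR f_{k+2*}S\PP)&\cong\Hom(\PP,f_{k+2}^*\N)'\\
&\cong\Hom(\RR f_{k*}\PP[1],\N)'\\
&\cong\Hom(\N,\RR f_{k*}\PP\otimes^{\mathbf{L}}\omega_{X_k}^\bullet[1]).
\end{align*}
This proves \eqref{eqn.serrefunctor}.

Suppose the perfect objects have a Serre functor $S_1$. The functors represented by $S_1\PP$ and $S\PP$ agree on compact objects. The identity of $S_1\PP$ thus gives a map $S_1\PP\to S\PP$ whose cone receives no nonzero map from a compact object. So $S\PP\cong S_1\PP$ is perfect. Taking $\PP=f_k^*\OO_{X_k}$ in \eqref{eqn.serrefunctor}, we see that $\omega_{X_k}^\bullet$ is perfect, that is, $X_k$ is Gorenstein.

Conversely, suppose $X$ and $Y$ are Gorenstein. By \eqref{eqn.groth}, their categories of perfect complexes have Serre functors. By Proposition \ref{prop.cohom}, the images of these categories under $f_2^*$ and $f_1^*$ form a semiorthogonal decomposition of the category of perfect objects. Each inclusion $f_i^*$ has a right adjoint $\RR f_{i*}$ and a left adjoint $\RR f_{i-2*}[1]$. By \cite[Proposition 3.8]{bk}, an Ext-finite triangulated category has a Serre functor if it has a semiorthogonal decomposition into two subcategories which have Serre functors and whose inclusions have both adjoints.
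\end{proof}

\section{Biduality}

We no longer assume $X$ is proper, and we continue to write $\omega_\A^\bullet=f_2^*\omega_X^\bullet[1]$. We index a left module $L$ so that its structure maps are $\A_{ij}\otimes L_j\to L_i$. Then $\Kos_k(L)$ is the complex
$$0\to L_{k+2}\to\E_k\otimes L_{k+1}\to L_k\to0,$$
and ``$k\gg0$'' becomes ``$k\ll0$'' in left-handed statements. We write $g_k^*$ and $g_{k*}$ for the analogues of $f_k^*$ and $f_{k*}$ on $\Proj\A^{op}$.

\subsection{Compatibilities}
Let $\R_X$ be the residual complex of $X$ over $K$. It is a bounded complex of injective quasi-coherent sheaves representing $\omega_X^\bullet$, and $\R_X^{-q}$ is the sum of the injective hulls of the residue fields at the points of dimension $q$. For a finite map $g:Z\to X$ there is a trace map of complexes $g_*\R_Z\to\R_X$. It is compatible with composition, and it induces isomorphisms of complexes
\begin{equation}\label{eqn.trace}
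\Hom_Z(\G,\R_Z)\cong\Hom_X(g_*\G,\R_X),\qquad\G\in\Mod Z.
\end{equation}
See \cite[Chapter VI]{rd} and \cite[Chapter 3]{conrad}. For $\N,\LL\in\Mod X$, consider the complex
$$B(\N,\LL)=\Hom_X(\N\otimes_{\OO_X}\LL,\R_X),$$
and use the same notation on $Y$.

\begin{lemma}\label{lem.pairing}
For every bimodule $\F$ there are isomorphisms of complexes
$$B(\N\otimes\F,\LL)\cong B(\N,\F\otimes\LL),$$
natural in $\N$, $\F$ and $\LL$. The isomorphism for $\F=\OO_X$ is the identity, and the isomorphism for $\F_1\otimes\F_2$ is the composite of those for $\F_1$ and $\F_2$.
\end{lemma}

\begin{proof}
Write $\F$ as the direct image of a sheaf, also denoted $\F$, on a scheme $Z$ with finite maps $u:Z\to X$ and $v:Z\to Y$. By the projection formula and \eqref{eqn.trace}, both sides are identified with $\Hom_Z(u^*\N\otimes\F\otimes v^*\LL,\R_Z)$. Since traces are compatible with composition, the resulting isomorphism is unchanged when $\F$ is pushed forward along a map $Z\to Z'$ of such schemes. Any two choices of $Z$ map to a common closed subscheme of $X\times Y$ which is finite over both factors, so the isomorphism is independent of $Z$. Naturality in $\F$ follows by using one $Z$ for both the source and the target of a morphism.

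If $\F_1$ and $\F_2$ live on $Z_1$ and $Z_2$, let $Z$ be their fiber product over the middle scheme. By base change for finite maps, the three complexes
$$B(\N\otimes\F_1\otimes\F_2,\LL),\quad B(\N\otimes\F_1,\F_2\otimes\LL),\quad B(\N,\F_1\otimes\F_2\otimes\LL)$$
are identified with $\Hom_Z(\G,\R_Z)$, where $\G$ is the tensor product of the pullbacks of $\N$, $\F_1$, $\F_2$ and $\LL$. By compatibility of traces with composition, all three isomorphisms become the identity.
\end{proof}

We need a model for $(-)^\vee$ on all quasi-coherent sheaves. Each $\R_X^q$ is a summand of a finite sum of sheaves $j_*\I$, where $j:U\to X$ is an affine open subset and $\I$ is injective on $U$. The functor $\LL\mapsto\Hom(\N\otimes\LL,j_*\I)$ on $\Mod X$ is represented by the direct image under $j$ of the sheaf associated to $\Hom_{\OO(U)}(\N(U),\I(U))$. This is exact in $\N$, because $j$ is an affine map. Hence there is a bounded complex $\N^\vee$ of quasi-coherent sheaves, exact in $\N$, such that
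$$\Hom(\LL,\N^\vee)=B(\N,\LL).$$
For coherent $\N$ it is $\sHom(\N,\R_X)$. Every object of $\D^b_c(X)$ is isomorphic to a bounded complex of coherent sheaves, so this construction induces the usual duality on $\D^b_c(X)$.

\begin{proposition}\label{prop.dualmodule}
For a right $\A$-module $M$, the complexes $M_k^\vee$ form a complex $M^\vee$ of left $\A$-modules, functorially in $M$, and $\Kos_k(M^\vee)\cong\Kos_k(M)^\vee$. The same holds with left and right interchanged, and the evaluation map $M\to M^{\vee\vee}$ is $\A$-linear.
\end{proposition}

\begin{proof}
Fix a cohomological degree, which we suppress. Pull the universal element of $B(M_j,M_j^\vee)$ back along $M_i\otimes\A_{ij}\to M_j$. By Lemma \ref{lem.pairing} we obtain an element of
$$B(M_i,\A_{ij}\otimes M_j^\vee)=\Hom(\A_{ij}\otimes M_j^\vee,M_i^\vee).$$
This action is unital and associative, by the last sentence of Lemma \ref{lem.pairing} and by naturality with respect to the multiplication maps of $\A$.

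Let $L$ be a left module. By construction, a family of maps $L_i\to M_i^\vee$ is $\A$-linear if and only if the corresponding elements $b_i\in B(M_i,L_i)$ are {\it balanced}, meaning that $b_i$ and $b_j$ have the same image in
$$B(M_i,\A_{ij}\otimes L_j)\cong B(M_i\otimes\A_{ij},L_j).$$
The differential of $B$ preserves balanced families, so the differential of $M^\vee$ is $\A$-linear. Being balanced is symmetric in $M$ and $L$. Applying this to the identity of $M^\vee$ shows that evaluation is $\A$-linear.

Finally, for $\LL\in\Mod X_k$ we have
$$\Hom(\LL,\E_k\otimes M_{k+1}^\vee)\cong\Hom(\E_{k+1}\otimes\LL,M_{k+1}^\vee)\cong B(M_{k+1}\otimes\E_{k+1},\LL).$$
So $\Hom(\LL,\Kos_k(M^\vee))$ takes the form
$$B(M_{k+2},\LL)\to B(M_{k+1}\otimes\E_{k+1},\LL)\to B(M_k,\LL).$$
By the definition of the action, the first map is pullback along $\mu_{k+1}$. The second is the composite
\begin{align*}
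B(M_{k+1},\E_{k+1}\otimes\LL)&\xrightarrow{\ \mu_k\ }B(M_k\otimes\E_k,\E_{k+1}\otimes\LL)\\
&\ \cong\ B(M_k,\E_k\otimes\E_{k+1}\otimes\LL)\xrightarrow{\ \eta\ }B(M_k,\LL).
\end{align*}
By Lemma \ref{lem.pairing}, applied to $\E_k\otimes\E_{k+1}$ and to the morphism $\eta$, this is pullback along $(\mu_k\otimes1)(1\otimes\eta)=\nu_k$. Yoneda's lemma now gives $\Kos_k(M^\vee)\cong\Kos_k(M)^\vee$.
\end{proof}

\subsection{The duality functor}
For $\M\in\D^b_c(\Proj\A)$, put $\DD\M=\pi((\RR\Gamma_*\M)^\vee)$. We use the same formula on $\Proj\A^{op}$.

\begin{theorem}\label{thm.bidual}
The functors $\DD$ are mutually inverse dualities between $\D^b_c(\Proj\A)$ and $\D^b_c(\Proj\A^{op})$, and
\begin{equation}\label{eqn.local}
\RR g_{k*}\DD\M\cong(\RR f_{k*}\M)^\vee
\end{equation}
for all $k$. Moreover $\DD\OO_{\A^{op}}\cong\omega_\A^\bullet$, and hence $H^i(\DD\M)\cong\Ext^i(\M,\omega_\A^\bullet)$.
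\end{theorem}

\begin{proof}
By Proposition \ref{prop.cohom}(2) we can represent $\RR\Gamma_*\M$ by a bounded complex $C$, which is regular by Lemma \ref{lem.inj}. By Proposition \ref{prop.dualmodule}, $C^\vee$ is bounded and regular. Lemma \ref{lem.acyclic} then gives $\RR\Gamma_*\DD\M\cong C^\vee$. This proves \eqref{eqn.local}, and shows that $\DD\M\in\D^b_c(\Proj\A^{op})$. Each $C_k$ lies in $\D^b_c(X_k)$, so $C\to C^{\vee\vee}$ is a quasi-isomorphism. We obtain natural isomorphisms $\M\cong\pi C\cong\pi C^{\vee\vee}\cong\DD\DD\M$. The same argument applies on the other side.

Let $\M=\DD\OO_{\A^{op}}=\DD g_0^*\OO_X$. By the left-handed versions of \eqref{eqn.local} and Proposition \ref{prop.cohom}(3), we have $\RR f_{0*}\M\cong\omega_X^\bullet$ and $\RR f_{1*}\M=0$. Now \eqref{eqn.beilinson} gives $\M\cong f_2^*\omega_X^\bullet[1]$.
\end{proof}

\section{Dimension and the Auslander condition}

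The following definition is adapted from Yekutieli and Zhang \cite[Definition 2.1]{yz}.

\begin{definition}
For coherent $\M$, put $\delta(\M)=\sup\{q:h^{-q}\DD\M\neq0\}$. We say $\DD$ satisfies the {\bf Auslander condition} if $\delta(\I)\leq q$ whenever $\M$ is a coherent object of $\Proj\A$ or $\Proj\A^{op}$ and $\I$ is a coherent subobject of $h^{-q}\DD\M$.
\end{definition}

\subsection{Multiplicities}
Let $G$ be the bipartite graph whose vertices are the points of the disjoint union $X\sqcup Y$, and which has an edge joining $u(z)$ to $v(z)$ for every point $z\in W$. An edge and its endpoints have the same dimension. If $x$ is an endpoint of $z$, write $[z:x]=[\kappa(z):\kappa(x)]$. The fiber of $u_*\E$ at $x$ has a nonzero summand supported at each point above $x$, and similarly for $v_*\E$. Therefore
\begin{equation}\label{eqn.valency}
\sum_{u(z)=x}[z:x]\leq m,\qquad\sum_{v(z)=y}[z:y]\leq n.
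\end{equation}

A {\bf weight} in dimension $q$ is a positive real function $w$ on the vertices of dimension $q$ such that $w(x)[z:x]=w(y)[z:y]$ whenever $z$ joins $x$ to $y$. In dimension $0$ we always use the weight $w(x)=[\kappa(x):K]$.

\begin{lemma}
If $mn=4$, there is a weight in every dimension.
\end{lemma}

\begin{proof}
Choose a value at one vertex in each component of $G$ and propagate it along a spanning tree. The result is a weight provided $[z:x]=1$ whenever $x$ is an endpoint of an edge $z$ lying on a cycle. A vertex on a cycle meets two distinct edges of that cycle. By \eqref{eqn.valency}, there are no cycles if $m=1$ or $n=1$, and if $m=n=2$ both edges have degree one over the vertex.
\end{proof}

Suppose $mn=4$ or $q=0$, and fix a weight in dimension $q$. For a coherent sheaf $\N$ of dimension at most $q$ on $X$, put
$$\ell_q(\N)=\sqrt m\sum_{\dim x=q}w(x)\operatorname{length}\N_x.$$
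On $Y$ we use the same formula with $\sqrt n$ in place of $\sqrt m$. The function $\ell_q$ is additive and nonnegative, and it vanishes exactly on sheaves of dimension less than $q$.

\begin{lemma}\label{lem.mult}
For coherent $\N$ on $X_i$ we have $\dim(\N\otimes\E_i)=\dim\N$. If $\dim\N\leq q$, then $\ell_q(\N\otimes\E_i)=t\,\ell_q(\N)$. The same holds for $\E_{i-1}\otimes\N$.
\end{lemma}

\begin{proof}
By symmetry we need only treat $\N\otimes\E_i$ with $i$ even. Let $\G=u^*\N\otimes_{\OO_W}\E_i$. The sheaves $u_*\G$ and $v_*\G$ have the same dimension. For both of them, the sum of the weighted lengths at the points of dimension $q$ equals
$$\sum_{\dim z=q}w(u(z))[z:u(z)]\operatorname{length}\G_z.$$
Now $v_*\G=\N\otimes\E_i$, while $u_*\G$ is locally isomorphic to $\N^{\oplus m}$. So $\ell_q(\N\otimes\E_i)/\sqrt n=m\,\ell_q(\N)/\sqrt m$.
\end{proof}

For a coherent object $\M$, put $s(\M)=\max_k\dim f_{k*}\M$. The maps $\nu_k$ of $\Gamma_*\M$ are injective, so the maximum is attained for all $k\gg0$. By Lemma \ref{lem.coherent}(2) and descending induction using \eqref{eqn.euler}, we also have $\dim R^1f_{k*}\M\leq s(\M)$ for all $k$. If $s(\M)\leq q$, we may therefore define
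$$\chi_q(\M,k)=\ell_q(f_{k*}\M)-\ell_q(R^1f_{k*}\M).$$
This is additive in $\M$. By \eqref{eqn.euler} and Lemma \ref{lem.mult},
\begin{equation}\label{eqn.recurrence}
\chi_q(\M,k)+\chi_q(\M,k+2)=t\,\chi_q(\M,k+1).
\end{equation}

\subsection{The case $mn=4$}
In this subsection $t=2$, so that $\chi_q(\M,k)$ is a polynomial in $k$ of degree at most one.

\begin{definition}
The {\bf dimension} of a coherent object $\M\neq0$ is $s=s(\M)$ if $\chi_s(\M,k)$ is constant in $k$, and $s+1$ otherwise.
\end{definition}

Thus, for $q\geq0$, we have $\dim\M\leq q$ if and only if, as $k\to\infty$, the sheaves $f_{k*}\M$ have dimension at most $q$ and $\ell_q(f_{k*}\M)$ is bounded. By Lemma \ref{lem.coherent}(2), a short exact sequence $0\to\M_1\to\M\to\M_2\to0$ of coherent objects remains exact under $f_{k*}$ for $k\gg0$. So the dimension is {\bf exact}: $\dim\M=\max(\dim\M_1,\dim\M_2)$.

The dimension is defined by the behavior of $\RR f_{k*}\M$ as $k\to\infty$, whereas $\DD\M$ is governed by its behavior as $k\to-\infty$. The next lemma connects the two.

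\begin{lemma}\label{lem.monotone}
Let $M$ be a torsion-free module whose components are coherent of dimension at most $q$. Then $\ell_q(M_i)\leq\ell_q(M_{i+1})$ for all $i$.
\end{lemma}

\begin{proof}
Let $N$ be the submodule generated by $M_i$ and $M_{i+1}$. For $k\geq i$, the first map of the complex $\Kos_k(N)$ is injective and the second is surjective. By Lemma \ref{lem.mult},
$$\ell_q(N_k)+\ell_q(N_{k+2})\leq2\,\ell_q(N_{k+1}).$$
The sequence $(\ell_q(N_k))_{k\geq i}$ is therefore concave. It is also nonnegative, so it is nondecreasing. Its first two terms are $\ell_q(M_i)$ and $\ell_q(M_{i+1})$.
\end{proof}

\begin{lemma}\label{lem.support}
If $\M$ is coherent and $\dim\M=q\geq0$, then for all $k$ we have $\dim f_{k*}\M\leq q$ and $\dim R^1f_{k*}\M\leq q-1$.
\end{lemma}

\begin{proof}
We have $s(\M)\leq q$, and $\chi_q(\M,k)$ is a constant $b$. It equals $\ell_q(f_{k*}\M)$ for $k\gg0$. By Lemma \ref{lem.monotone}, applied to $\Gamma_*\M$, we have $\ell_q(f_{k*}\M)\leq b$ for all $k$. Hence $\ell_q(R^1f_{k*}\M)=\ell_q(f_{k*}\M)-b\leq0$.
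\end{proof}

We recall some facts about a coherent sheaf $\N$ on $X$ or $Y$. Let $\tau_q\N$ be its largest subsheaf of dimension at most $q$. The description of the residual complex shows that $h^{-q}(\N^\vee)$ has dimension at most $q$, and that it vanishes unless $0\leq q\leq\dim\N$. By local duality \cite[V.6]{rd}, its stalk at a point $x$ of dimension $q$ is the Matlis dual of $(\tau_q\N)_x$. Hence
\begin{equation}\label{eqn.matlis}
\ell_q(h^{-q}(\N^\vee))=\ell_q(\tau_q\N).
\end{equation}

\begin{theorem}\label{thm.tame}
Suppose $mn=4$, and let $\M$ be coherent. Then $\dim h^{-q}\DD\M\leq q$ for all $q$, and $\delta(\M)=\dim\M$. Consequently $\DD$ satisfies the Auslander condition.
\end{theorem}

\begin{proof}
We may assume $\M\neq0$. By \eqref{eqn.local} and Lemma \ref{lem.coherent}(3),
$$g_{k*}h^{-q}\DD\M\cong h^{-q}((\RR f_{k*}\M)^\vee)\qquad\text{for }k\ll0.$$
Dualizing the triangle $f_{k*}\M\to\RR f_{k*}\M\to R^1f_{k*}\M[-1]$, we obtain for $k\ll0$ an exact sequence
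\begin{equation}\label{eqn.three}
h^{-(q-1)}((R^1f_{k*}\M)^\vee)\to g_{k*}h^{-q}\DD\M\to h^{-q}((f_{k*}\M)^\vee).
\end{equation}
The outer terms vanish for $q<0$. By Lemma \ref{lem.support} they also vanish for $q>\dim\M$. So $h^{-q}\DD\M=0$ unless $0\leq q\leq\dim\M$, and in particular $\delta(\M)\leq\dim\M$.

Let $q\geq0$. The outer terms of \eqref{eqn.three} have dimensions at most $q-1$ and $q$. So the middle term has dimension at most $q$, and by \eqref{eqn.matlis},
$$\ell_q(g_{k*}h^{-q}\DD\M)\leq\ell_q(\tau_qf_{k*}\M).$$
By Lemma \ref{lem.mult}, the sheaves $\tau_qf_{k*}\M$ form a submodule of $\Gamma_*\M$, and this submodule is torsion-free. By Lemma \ref{lem.monotone}, the right-hand side is bounded as $k\to-\infty$. This says that $\dim h^{-q}\DD\M\leq q$.

The complex $\DD\M$ is an iterated extension of the objects $(h^{-q}\DD\M)[q]$ with $q\leq\delta(\M)$. Hence $\M\cong h^0\DD\DD\M$ has a finite filtration whose factors are coherent subquotients of the objects $h^{-q}\DD(h^{-q}\DD\M)$ with $q\leq\delta(\M)$. By the left-handed version of the previous paragraph, these have dimension at most $q$. So $\dim\M\leq\delta(\M)$.

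Finally, if $\I\subset h^{-q}\DD\M$ is coherent, then $\delta(\I)=\dim\I\leq q$.
\end{proof}

\begin{corollary}\label{cor.vanish}
Suppose $mn=4$, and let $\M\neq0$ be coherent.
\begin{enumerate}
\item $H^i(\M)=0$ for $i>\dim\M$.
\item If $X$ is projective, $\dim\M$ is the largest $i$ such that $\Ext^i(f_k^*\OO_X(r),\M)\neq0$ for some even $k$ and some $r$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\LL$ be a line bundle on $X$ and let $k$ be even. Then $\Ext^i(f_k^*\LL,\M)$ is an extension of subquotients of $H^i(X,\LL^{-1}\otimes f_{k*}\M)$ and $H^{i-1}(X,\LL^{-1}\otimes R^1f_{k*}\M)$. By Lemma \ref{lem.support}, both vanish for $i>\dim\M$. This proves (1) and the upper bound in (2).

Let $q=\dim\M$. By Theorem \ref{thm.tame} and Lemma \ref{lem.coherent}, the sheaf $\N=h^{-q}((\RR f_{k*}\M)^\vee)$ is nonzero for even $k\ll0$. By \eqref{eqn.groth} and Serre's theorems on $X$, for $r\gg0$ we have $\Ext^q(f_k^*\OO_X(r),\M)'\cong H^0(X,\N(r))\neq0$.
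\end{proof}

The next result verifies the axioms ``compatible dimension function'' and ``classical cohomology'' in Chan and Nyman's definition of a non-commutative smooth proper $(d+1)$-fold \cite[Section 3]{cn}. They proved that these axioms hold for $d=1$.

\begin{corollary}\label{cor.cn}
Let $X=Y$ be a smooth projective variety of dimension $d\geq1$, and let $m=n=2$.
\begin{enumerate}
\item The functor $S[-d-1]$ preserves coherent objects and their dimensions.
\item $\OO_\A$ has dimension $d+1$, and its proper quotients have dimension at most $d$.
\item If $\dim\M=0$, then $H^0(\M)\neq0$ and $\Ext^1(\M,\OO_\A)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Coherent objects are perfect, and \eqref{eqn.serrefunctor} gives $\RR f_{k+2*}S\M[-d-1]\cong\RR f_{k*}\M\otimes\omega_X$. Together with Lemma \ref{lem.coherent}, this proves (1).

For (2), Lemma \ref{lem.mult} shows that we may scale the weight so that $\ell_d$ is the rank on both copies of $X$. Then $\chi_d(\OO_\A,k)=k+1$. Let $0\neq\I\subset\OO_\A$, so that $\I$ is coherent by Remark \ref{rem.noeth}. The sheaf $f_{k*}\I$ is zero for $k<0$, and it is a nonzero subsheaf of a vector bundle for $k\gg0$. So the slope of $\chi_d(\I,k)$ is a positive integer. The slope of $\chi_d(\OO_\A/\I,k)$ is nonnegative, so it must be zero.

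For (3), Lemma \ref{lem.support} shows that each $\RR f_{k*}\M$ is a sheaf of finite length. It is nonzero, because $\chi_0(\M,k)$ is a positive constant. So $H^0(\M)\neq0$. By Theorem \ref{thm.relative}, $\Ext^1(\M,\OO_\A)\cong\Hom(f_{-2*}\M,\OO_X)=0$.
\end{proof}

\subsection{The case $mn>4$}
Write $t=\lambda+\lambda^{-1}$ with $\lambda>1$. If $\M$ is coherent and $s(\M)\leq0$, then \eqref{eqn.recurrence} gives
$$\chi_0(\M,k)=\alpha(\M)\lambda^k+\beta(\M)\lambda^{-k},$$
where $\alpha$ and $\beta$ are additive. If $\M\neq0$, then $\chi_0(\M,k)\geq1$ for $k\gg0$, so $\alpha(\M)>0$. Since $\chi_0(\M,0)\in\sqrt m\,\mathbb{Z}$ and $\chi_0(\M,1)\in\sqrt n\,\mathbb{Z}$, the pairs $(\alpha(\M),\beta(\M))$ lie in a fixed lattice in $\mathbb{R}^2$.

\begin{lemma}\label{lem.wild}
Suppose $mn>4$. If $\M$ is coherent and $s(\M)=0$, then $\beta$ is unbounded below on the coherent subobjects of $\M$.
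\end{lemma}

\begin{proof}
For each $k\gg0$, choose a simple subsheaf $\kappa(x_k)\subset f_{k*}\M$. Let $\I_k\neq0$ be the image of the adjoint map $f_k^*\kappa(x_k)\to\M$.

\medskip
\noindent{\it Step 1: We show that $[\kappa(x_k):K]\,\lambda^{-k}\to0$.} Let $\Sigma$ be the finite set of vertices of $G$ in the supports of $\RR f_{0*}\M$ and $\RR f_{1*}\M$. By \eqref{eqn.euler}, $x_k$ has distance at most $k$ from $\Sigma$. We may assume $x_k\notin\Sigma$. Let $z_1,\dots,z_r$ be the edges of a shortest path from $\Sigma$ to $x_k$. There are only finitely many possibilities for $z_1$, and consecutive edges are distinct. If $z_j$ and $z_{j+1}$ meet at the vertex $x\in X$ of the path, then \eqref{eqn.valency} gives
$$[z_{j+1}:x]\leq m-1\leq(m-1)[z_j:x].$$
The same holds on $Y$ with $n$ in place of $m$. Hence
$$[\kappa(x_k):K]\leq[\kappa(z_r):K]=O(\rho^k),\qquad\text{where }\rho^2=\max(1,(m-1)(n-1)).$$
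Since $mn\geq5$, we have $\rho^2\leq mn-3<mn-2-\lambda^{-2}=\lambda^2$.

\medskip
\noindent{\it Step 2: We show that $\beta(\I_k)\to-\infty$.} By Proposition \ref{prop.cohom}(3), the function $\chi_0(f_k^*\kappa(x_k),-)$ takes the values $0$ and $\ell_0(\kappa(x_k))$ at $k-1$ and $k$. Therefore
$$0<\alpha(\I_k)\leq\alpha(f_k^*\kappa(x_k))=\frac{\ell_0(\kappa(x_k))\,\lambda^{1-k}}{\lambda-\lambda^{-1}},$$
and this tends to zero by Step 1. A bounded subset of a lattice is finite, so $|\beta(\I_k)|\to\infty$. On the other hand, $\beta(\I_k)<\chi_0(\I_k,0)\leq\ell_0(f_{0*}\M)$. The lemma follows.
\end{proof}

\begin{theorem}\label{thm.wild}
If $mn>4$, then $\DD$ does not satisfy the Auslander condition.
\end{theorem}

\begin{proof}
On sheaves of finite length, $(-)^\vee$ is an exact duality. Hence, for coherent $\M$ with $s(\M)=0$, \eqref{eqn.local} and Lemma \ref{lem.coherent}(3) give
$$g_{k*}h^0\DD\M\cong(f_{k*}\M)^\vee,\qquad g_{k*}h^{-1}\DD\M\cong(R^1f_{k*}\M)^\vee$$
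for $k\ll0$. If $\beta(\M)\neq0$, then $\chi_0(\M,k)$ has the sign of $\beta(\M)$ for $k\ll0$. So $\beta(\M)>0$ implies $h^0\DD\M\neq0$, and $\beta(\M)<0$ implies $h^{-1}\DD\M\neq0$. By Lemma \ref{lem.wild}, it follows that every coherent object with $s=0$ has a coherent subobject $\I$ with $\delta(\I)\geq1$. By symmetry this also holds on $\Proj\A^{op}$.

Let $x\in X$ be a closed point. By Lemma \ref{lem.wild} and additivity, $f_0^*\kappa(x)$ has a coherent quotient $\M$ with $\beta(\M)>0$. Then $h^0\DD\M$ is a nonzero coherent object of $\Proj\A^{op}$ with $s=0$. It therefore has a coherent subobject $\I$ with $\delta(\I)\geq1$, contrary to the Auslander condition for $q=0$.
\end{proof}

\end{document}
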